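\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cd}{{\cal D}}
\newcommand{\ck}{{\cal K}}
\newcommand{\ct}{{\cal T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}

\centerline{\LARGE\bf Nonperturbative Skyrmion Energy}
\vskip 2mm
\centerline{\LARGE\bf and the Collapse of the N\'eel State}
\vskip 2mm
\centerline{\LARGE\bf in a Doped Quantum Antiferromagnet}
\vskip 2cm

\begin{abstract}
The energy of quantum skyrmions is determined in a lattice O(3) sigma model in 2+1 dimensions with conserved topological charge, with all spin fluctuations included. We prove a quantum Belavin--Polyakov inequality, uniform in the volume and in the charge, together with a matching upper bound. At large stiffness $\rho_s$ the skyrmion energy is $4\pi\rho_s[1+o(1)]$. This excludes, in that regime, the values $\pi\rho_s$ and $2\pi\rho_s$ used in the skyrmion theory of doped cuprates. When each dopant binds a skyrmion, the N\'eel ground state is shown to survive up to a critical doping $\delta_C$, which is asymptotically twice the one originally proposed. Just above $\delta_C$ the skyrmions become dense, and the staggered magnetization falls from nearly its full value to less than 39\% of it.
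\end{abstract}

\end{titlepage}

The parent compounds of the high-T$_c$ superconductors are layered antiferromagnets. At long wavelengths each layer obeys the O(3) nonlinear sigma model, with a stiffness $\rho_s$ and a spin-wave velocity $c$ \cite{ha}. The classical skyrmions of this model have energy $4\pi\rho_s$ \cite{bp}. Marino \cite{m1} proposed that every dopant in $YBa_2Cu_3O_{6+\delta}$ binds a skyrmion, and that the N\'eel state is lost when the quantum skyrmion energy vanishes. For this energy he found
\be
E_S(\delta)=\pi\rho_s-\mu(\delta),\qquad
\mu(\delta)=\frac{\gamma\hbar c}{8a_D}\,\delta^2
\label{old}
\ee
Here $\gamma\simeq10.94$, $a_D$ is the dopant spacing, and we have written his $\rho_0^2$ as $2\rho_s$, as his lagrangian requires. The derivation freezes the moduli of the $CP^1$ fields, which makes the functional integral Gaussian. Later work gave $2\pi\rho_s$ for the undoped energy and attributed the reduction from the classical value to quantum fluctuations \cite{m2,ms}.

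Other quantum calculations expand around a chosen saddle point, at one loop \cite{loop} or at large $N$ \cite{alm}. For classical spins, the disordering effect of skyrmions has been simulated \cite{sm}, and their proliferation under a chemical potential follows from the Belavin--Polyakov bound \cite{dk}. Soliton masses have been controlled rigorously in massive lattice theories \cite{fm1}, but the corresponding construction for skyrmions is formal \cite{fm2}. Two obstacles stand in the way: the magnons are gapless, and a skyrmion may have any size. We know of no previous proof even that the quantum skyrmion energy of this model stays positive in the infinite volume limit.

In this work we prove that it does, and we find its asymptotic value at large stiffness, Eq.~(\ref{es}). The main step is a lower bound on the energy of every topological sector, Eq.~(\ref{lower}). From it we obtain the critical doping, Eq.~(\ref{dc}), and bounds on the staggered magnetization on both sides of the transition, Eqs.~(\ref{neel}) and (\ref{drop}).

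We use units in which $\hbar$, $c$ and the lattice spacing $a$ equal one, and write $\beta=\rho_sa/\hbar c$. Euclidean spacetime is a periodic $L\times L\times T$ lattice, where $L\ge4$ is a power of two and $T$ is a multiple of $L$. Each site carries a unit vector $n_x$, the direction of the staggered magnetization, with normalized uniform measure $dn_x$. The partition function is
\be
Z=\int\prod_x dn_x\prod_{\langle xy\rangle}g(n_x,n_y)\;e^{-\beta\cd(n)/2},
\qquad
\cd(n)=\sum_{\langle xy\rangle}|n_x-n_y|^2
\label{z}
\ee
The factor $g$ is a small-angle constraint \cite{lu}. It forbids hedgehogs \cite{km}, so that skyrmion number is conserved, as it is in the continuum theory of \cite{m1}. We take $g(n,n')$ to be the area common to the two spherical caps of angular radius $\ep/2$ centered at $n$ and $n'$, divided by the area of one cap. This is a positive definite kernel with $0\le g\le1$, and it vanishes when the angle between $n$ and $n'$ is $\ep$ or more. If the angle is at most $\ep(1-\ep)$, the intersection contains a cap of radius $\ep^2/2$, whence $g\ge\ep^2$. We assume throughout that
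\be
\ep\le\ep_0,\qquad \beta\ge\ep^{-7}
\label{range}
\ee
where $\ep_0$ is a small absolute constant. The letter $C$ denotes positive absolute constants, which may change from one occurrence to the next.

Let $n(x)$ be the trilinear interpolation of the spins. By convexity, $\int d^3x\,|\nabla n|^2\le\cd(n)$ for any lattice field. For configurations of nonzero weight we also have $|\partial_in|\le\ep$ and $|n(x)|\ge1-C\ep$. The degree $Q$ of $n/|n|$ on a time slice is thus well defined and independent of time. The transfer matrix $\ct$ of (\ref{z}) is a nonnegative Hilbert--Schmidt operator that commutes with $Q$. If $Z_Q$ is the part of $Z$ with charge $Q$, the ground state energy of that sector is
\be
E(Q)=-\ln\|\ct_Q\|=-\lim_{T\to\infty}\frac1T\ln Z_Q
\ee

Doping is introduced through the mechanism of \cite{m1}: the number of dopants equals $Q$, and each one lowers the energy by $\mu(\delta)$. The ground state of the doped system therefore minimizes $E(Q)-\mu(\delta)Q$. We take $\mu(\delta)$ as an input, and we leave out the Hopf phase and the direct interaction between dopants. No further approximation is made.

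Our basic tool is Gaussian domination \cite{fss}, whose proof is not affected by $g$. For $h_x\in\mathbb R^3$, let $Z(h)$ be (\ref{z}) with $\cd(n)$ replaced by $\cd(n-h)$. The weight of a bond is a positive definite kernel in the pairs $(n_x,h_x)$ and $(n_y,h_y)$. The Schwarz inequality then gives $Z(h)^2\le Z(h_+)Z(h_-)$, where $h_\pm$ result from reflecting either half of $h$ across two opposite planes that bisect bonds. Among the maximizers of $Z(h)$, choose one that varies across the fewest bonds. If it varied across some bond, reflection there would give a maximizer with fewer. Hence $Z(h)\le Z(0)$, that is,
\be
\big\langle e^{\beta\cd(n,h)}\big\rangle\le e^{\beta\cd(h)/2}
\label{gd}
\ee
where $\cd(n,h)$ is the bilinear form of $\cd$.

Now let $\ck$ be any quadratic form on $\mathbb R^3$-valued lattice fields with $0\le\ck\le\cd$. Write $\ck(n)=\sum_jk_j\cd(n,h_j)^2$, with $h_j$ orthonormal for $\cd$ and $0\le k_j\le1$, and put $\tr\ck=\sum_jk_j$. Linearizing the squares with Gaussian variables and using (\ref{gd}), we get
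\be
\big\langle e^{t\beta\ck(n)/2}\big\rangle\le\prod_j(1-tk_j)^{-1/2}
\le\exp\Big\{\frac{\tr\ck}{2(1-t)}\Big\},\qquad 0<t<1
\label{quad}
\ee
The trace is linear in $\ck$. For the square of a linear functional $f$, it equals $\sup f^2/\cd$.

Consider a box of $p^3$ sites, with $p\le L$. Its Neumann Laplacian has eigenvalues at least $4|k|^2/p^2$, where $k\in\{0,\dots,p-1\}^3$, and normalized eigenfunctions bounded by $(8/p^3)^{1/2}$. Moreover $\sum_{k\ne0}|k|^{-2}\le Cp$. If $\bar n$ is the mean spin in the box, it follows that
\be
\ck_{\rm box}(n)=\frac4{p^2}\sum_{x\in{\rm box}}|n_x-\bar n|^2
\label{box}
\ee
is bounded by the part of $\cd$ inside the box, and that $\tr\ck_{\rm box}\le Cp$. With $p=L$, the same facts give $|n_x-n_y|^2\le C\cd(n)$ for any two sites of a time slice. Then (\ref{quad}) yields
\be
\big\langle e^{\beta|n_x-n_y|^2/C}\big\rangle\le C
\label{tail}
\ee
By Jensen's inequality the staggered magnetization $M$ of a slice obeys
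\be
M^2\equiv\Big\langle\Big|\frac1{L^2}\sum_{x\in{\rm slice}}n_x\Big|^2\Big\rangle\ge1-\frac C\beta
\label{neel}
\ee
uniformly in $L$ and $T$. This is the standard proof of long-range order \cite{fss}.

Let us turn to the energy of a charged sector. Applying the classical bound to $n$ itself is useless, because vacuum fluctuations already make $\cd(n)$ proportional to the volume. We shall instead smooth $n$ over a length that depends on position. The smoothing must keep the topological charge while leaving few degrees of freedom, so that (\ref{quad}) can be used. Averages of this kind are familiar from the theory of harmonic maps and of the degree \cite{su}, and the counting of defects on all scales is in the spirit of \cite{fs}.

Fix a smooth probability density $\chi$ supported in the unit ball, set $R=L/4$, and define
\be
m(x,s)=\int d^3y\,\chi(y)\,n(x+sy),\qquad 0\le s\le R
\ee
Tile spacetime by closed dyadic cubes $B$ with sides $\ell_B=1,2,4,\dots,R$ and centers $x_B$. To each cube assign the region $W_B=B\times[\ell_B/2,\ell_B]$ of the variables $(x,s)$, except that $W_B=B\times[0,1]$ for unit cubes. These regions cover all $(x,s)$. We call $B$ {\it bad} if $|m|^2<1-\ep$ somewhere in $W_B$.

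On $W_B$, the vector $m$ is a convex combination $\sum_xw_xn_x$ of the spins in the concentric box $B^*$ of side $3\ell_B$, with $w_x\le C\ell_B^{-3}$. We have
\[
1-|m|^2=\sum_xw_x|n_x-m|^2\le\sum_xw_x|n_x-\bar n|^2
\]
For a unit cube this is at most $C\ep^2$, so unit cubes are never bad. For any bad cube it implies $\ck_{B^*}(n)\ge\ep\ell_B/C$.

Let $S$ be a given set of $|S|$ cubes. Since $\sum_\ell1/\ell<2$, some side $\ell$ occurs at least $|S|/(2\ell)$ times in $S$. Sorting these cubes by their position modulo $4\ell$, we find $j\ge|S|/(128\ell)$ of them whose boxes $B^*$ are disjoint. The sum of their forms (\ref{box}) is at most $\cd$ and has trace at most $C\ell j$. If all of them are bad, its value is at least $\ep\ell j/C$. Since $\beta\ep$ is large, (\ref{quad}) with $t=1/2$ gives
\be
P(\mbox{all cubes of $S$ are bad})\le e^{-\beta\ep|S|/C}
\label{bad}
\ee

To any set $S$ we associate a local length and a count of degrees of freedom,
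\be
r_S(x)=\min\Big\{R,\ \min_{B\in S}\big(\ell_B+|x-x_B|\big)\Big\},\qquad
N(S)=\frac1{4\pi}\int\frac{d^3x}{r_S(x)^3}
\ee
where distances are Euclidean on the torus. Notice that $|\nabla r_S|\le1$ and $N(\emptyset)\le6T/L$. Adding one cube $B$ to $S$, and writing $r_0=r_S(x_B)$, we have
\be
N(S\cup\{B\})-N(S)\le\int_0^\infty d\xi\,\xi^2
\Big[\frac1{(\ell_B+\xi)^3}-\frac1{(r_0+\xi)^3}\Big]_+
=\Big[\ln\frac{r_0}{\ell_B}\Big]_+
\label{inc}
\ee

The number of sets with $N(S)\le N$ is at most $e^{CN}$. To see this, let $\hat S$ consist of all cubes of side $R$ and all dyadic cubes that contain a member of $S$. On each $B\in\hat S$ we have $r_S\le3\ell_B$, so
\[
|\hat S|=\int d^3x\sum_{B\in\hat S,\ B\ni x}\ell_B^{-3}\le CN(S)
\]
Going through $\hat S$ from the largest cubes down, we specify $S$ with nine bits per cube. One bit says whether the cube is in $S$, and eight say which of its children are in $\hat S$.

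The smoothed field belonging to $S$ is
\be
u_S(x)=m\big(x,\ep r_S(x)\big)
\ee
For fixed $S$ it is linear in $n$. For $|y|\le1$, the map $x\mapsto x+\ep r_S(x)y$ is a bijection of the torus. Its derivative has norm at most $1+\ep$ and determinant at least $1-\ep$. The chain rule and Jensen's inequality give
\[
|\nabla u_S(x)|^2\le(1+\ep)^2\int d^3y\,\chi(y)\,\big|(\nabla n)(x+\ep r_S(x)y)\big|^2
\]
Integrating over $x$ and changing variables, we find $\int|\nabla u_S|^2\le(1+4\ep)\cd(n)$. At a fixed $x$, the same inequality gives $|\nabla u_S(x)|^2\le C(\ep r_S(x))^{-3}\cd(n)$. Therefore
\be
\ck_S(n)\equiv\frac1{1+4\ep}\int d^3x\,|\nabla u_S|^2\le\cd(n),\qquad
\tr\ck_S\le C\ep^{-3}N(S)
\label{ks}
\ee

We now choose $S$ according to the configuration. Put $\kappa=2\ln(1/\ep)$. Among all sets of bad cubes, let $S$ be one that maximizes $\kappa|S|-N(S)$. Comparison with the empty set shows that
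\be
N(S)\le6T/L+\kappa|S|
\label{ns}
\ee
Maximality has two further consequences.

The first is that $|u_S|^2\ge1-\ep$ everywhere. A cube in $S$ has $r_S(x_B)\le\ell_B$. A bad cube outside $S$ has $r_S(x_B)\ge\ell_B/\ep^2$, since otherwise (\ref{inc}) would make it profitable to add it. On the other hand, if $(x,\ep r_S(x))\in W_B$ and $\ell_B\ge2$, then $\ell_B/(2\ep)\le r_S(x)\le\ell_B/\ep$. This implies $\ell_B<r_S(x_B)<\ell_B/\ep^2$, so $B$ is not bad.

The second is that the bad cubes outside $S$ cannot extend over all times. Group them into clusters, namely the connected components of the union of their regions $W_B$. Add the $k$ cubes of a cluster to $S$ one at a time, in such an order that each new region meets an earlier one. By (\ref{inc}), the first cube raises $N$ by at most $\ln R$. Each later cube $B$ touches an earlier cube of side at most $2\ell_B$. The current length at $x_B$ is then at most $5\ell_B$, and $N$ rises by at most $\ln5$. Maximality requires $\kappa k\le\ln R+k\ln5$, whence $k\le\ln R$. If $T>L\ln L$, as we assume from now on, every cluster misses some time slice.

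It follows that $u_S/|u_S|$ has degree $Q$ on every slice. Indeed, the fields $m(x,v\ep r_S(x))$, $0\le v\le1$, interpolate between $n$ and $u_S$, neither of which vanishes. At a fixed time they define a map from the spatial torus times $[0,1]$ into $\mathbb R^3$. Its Brouwer degree at the origin is, up to a sign, the difference between the degrees of $n/|n|$ and $u_S/|u_S|$. Every zero lies in the region $W_B$ of a bad cube. That cube is not in $S$, because $r_S(x)\ge\ell_B/(2\ep)$ at the zero. The set of zeros thus splits into disjoint compact pieces, each within one cluster, and the Brouwer degree is the sum of their local degrees. Each local degree is independent of time, by homotopy invariance, and vanishes at a time that the cluster misses. The sum is therefore zero.

We may now apply the classical inequality \cite{bp}, which states that $\int d^2x\,|\nabla\phi|^2\ge8\pi|Q|$ for a unit field $\phi$ of degree $Q$. We take $\phi=u_S/|u_S|$ on each slice and use $|\nabla u_S|^2\ge(1-\ep)|\nabla\phi|^2$. This gives
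\be
\ck_S(n)\ge8\pi(1-5\ep)|Q|T
\label{big}
\ee

We have shown that every configuration of charge $Q$ admits a set $S$ of bad cubes satisfying (\ref{ns}) and (\ref{big}). For a fixed $S$, let $P_1$ be the probability that its cubes are bad and $P_2$ the probability of (\ref{big}). The former is bounded by (\ref{bad}). For the latter, (\ref{ks}) and (\ref{quad}) with $t=1-\ep$ give
\[
P_2\le\exp\big\{-4\pi\beta(1-6\ep)|Q|T+C\ep^{-4}N(S)\big\}
\]
The probability of both events is at most $P_1^{\ep}P_2^{1-\ep}$. There are at most $e^{C(T/L+\kappa k)}$ sets of $k$ cubes that obey (\ref{ns}). Summing over them, we obtain
\be
\frac{Z_Q}Z\le e^{-4\pi\beta(1-7\ep)|Q|T+C\ep^{-4}T/L}
\sum_{k\ge0}e^{-k\,[\beta\ep^2/C-C\kappa\ep^{-4}]}
\ee
By (\ref{range}) the series is at most $2$, and $C\ep^{-4}\le4\pi\beta\ep$. Letting $T\to\infty$, we see that every sector with $Q\ne0$ lies strictly above the ground state. The ground state therefore has $Q=0$, and
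\be
E(Q)-E(0)\ge4\pi\beta\,(1-8\ep)\,|Q|\qquad\mbox{for all $Q$ and $L$}
\label{lower}
\ee
This is the quantum Belavin--Polyakov inequality. It covers skyrmions of every size and every bound state of them. In the limit $T\to\infty$, (\ref{tail}) and (\ref{neel}) become statements about the $Q=0$ vacuum, averaged over its degeneracy if there is any.

In order to show that the coefficient in (\ref{lower}) is sharp, we need trial configurations. From here on $L\ge L_0(\ep)$ is large. Let $\phi$ be a static unit field on a square, or on the whole slice, with $A$ sites, and suppose that it stretches lengths by at most $\ep(1-3\ep/2)$. Averaging over shifts of $\phi$, we find one for which $\sum|\phi_x-\phi_y|^2\le\|\nabla\phi\|^2\equiv\int d^2x\,|\nabla\phi|^2$. Put $\zeta=\ep^3$, and restrict each spin of the region to $|n_x-\phi_x|\le\zeta$ at all times. Each such cap has measure $\zeta^2/4$, and $g\ge\ep^2$ on the bonds between these spins. By the triangle inequality, integrating over them with the weights of these bonds gives at least
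\be
\exp\Big\{-T\Big[\frac\beta2\big(\|\nabla\phi\|+C\zeta\sqrt A\big)^2+CA\ln\frac1\ep\Big]\Big\}
\label{trial}
\ee
The interpolated spins stay within $C\ep$ of $\phi$, so they have the same topology.

For a single skyrmion, take $\lambda=8/\ep$ and $b=\ep^{-2}$. Let $\phi$ have the stereographic coordinate
\[
\omega(z)=\frac\lambda z-\frac{\lambda\bar z}{b^2}\quad(|z|\le b),\qquad \omega(z)=0\quad(|z|>b)
\]
where $\omega=0$ corresponds to the direction $e_3$ and the orientation is chosen so that the degree is one. With $v=|z|^2/b^2$, the stretching factor is at most
\[
\frac{2\lambda(1+v)}{|z|^2+\lambda^2(1-v)^2}\le\frac4\lambda=\frac\ep2
\]
and the energy is
\[
\|\nabla\phi\|^2=8\pi+16\int d^2x\,\frac{|\partial_{\bar z}\omega|^2}{(1+|\omega|^2)^2}\le8\pi(1+128\ep^2)
\]

This texture must be inserted into the fluctuating vacuum. Let $\Sigma$ be a lattice square with $A\le C\ep^{-4}$ sites that contains the shifted disc in its interior. Let $\Pi$ be the projector onto configurations with $|n_x-e_3|\le\zeta$ throughout $\Sigma$. Since $\beta\zeta^2\ge1/\ep$, (\ref{tail}) and a union bound show that all spins of $\Sigma$ are within $\zeta/2$ of the central one with probability at least $1/2$. Given this event, the central spin is uniformly distributed, by rotation invariance. Hence some normalized vacuum state has $\langle\Pi\rangle\ge\zeta^2/32$. The part of $Z_0$ in which the condition holds at all times is then
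\be
{\rm Tr}\,(\Pi\ct_0)^T={\rm Tr}\,\big(\ct_0^{1/2}\Pi\ct_0^{1/2}\big)^T\ge\Big(\frac{\zeta^2}{32}\,e^{-E(0)}\Big)^T
\ee
In this integral, keep the spins on and outside the boundary of $\Sigma$ fixed. The integral over the interior spins is at most $1$. Replace it by the integral over interior spins within $\zeta$ of $\phi$. The new configurations have $Q=1$. The new integral is at least (\ref{trial}), because the boundary spins are also within $\zeta$ of $\phi$. As $\zeta\sqrt A\le C\ep$ and $A\ln(1/\ep)\le\ep\beta$, we get
\be
E(1)-E(0)\le4\pi\beta\,(1+C\ep)
\label{upper}
\ee

Combining (\ref{lower}) and (\ref{upper}) and restoring units, we arrive at the energy of a skyrmion created on the N\'eel state at doping $\delta$:
\be
E_S(\delta)=E(1)-E(0)-\mu(\delta)=4\pi\rho_s\,[1+O(\ep)]-\mu(\delta)
\label{es}
\ee
The error is uniform in the volume. With the choice $\ep=\beta^{-1/7}$, it vanishes as the stiffness grows. By the spectral representation, the vacuum correlation function of any operator that raises $Q$ by one decays in imaginary time at a rate of at least $E(1)-E(0)$. The undoped rates $\pi\rho_s$ and $2\pi\rho_s$ of \cite{m1,m2} are therefore impossible in the range (\ref{range}).

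The vacuum could become unstable against many skyrmions before it becomes unstable against one. The true threshold is
\be
\mu_C=\min_{Q>0}\frac{E(Q)-E(0)}Q
\ee
Since (\ref{lower}) holds for every $Q$, we also have $\mu_C=4\pi\rho_s[1+O(\ep)]$. For $0\le\mu(\delta)<\mu_C$ the ground state is exactly the $Q=0$ vacuum, with the long-range order (\ref{neel}). For $\mu(\delta)>\mu_C$ it contains skyrmions. With the function $\mu(\delta)$ of (\ref{old}), the critical doping is
\be
\delta_C=\sqrt{\frac{32\pi\rho_sa_D}{\gamma\hbar c}}\;[1+O(\ep)]
\label{dc}
\ee
To leading order this is twice the expression obtained in \cite{m1}.

It remains to see what happens to the magnetization above $\delta_C$. We use a periodic holomorphic texture, the elliptic function with $\omega'^{\,2}\propto\omega^3-1/\sqrt8$. Tsukamoto \cite{ts} showed that the ratio of its mean topological density to its maximal one is
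\be
\nu=\frac{2\pi}{\sqrt3}\Big(\int_1^\infty\frac{dx}{\sqrt{x^3-1}}\Big)^{-2}=0.61501\dots
\ee
Scale this texture so that its largest stretching factor is $\ep(1-2\ep)$. A linear map, which tends to the identity as $L\to\infty$, makes it periodic on our torus. Writing $q_0=\ep^2/4\pi$, its charge is $Q_*=\nu q_0L^2[1+O(\ep)]$, and $\|\nabla\phi\|^2\le8\pi Q_*(1+\ep)$. We apply (\ref{trial}) with $A=L^2$, and note that $E(0)\ge0$ because $Z_0\le1$. This gives
\be
E(Q_*)-E(0)\le4\pi\beta\,(1+C\ep)\,Q_*
\label{dense}
\ee

Suppose that $\delta\ge(1+\sqrt\ep)\,\delta_C$. Then $\mu(\delta)=4\pi\beta(1+\sigma)$ with $\sigma\ge\sqrt\ep$. By (\ref{lower}) and (\ref{dense}), the charge of any ground state satisfies
\[
(1-8\ep)|Q|-(1+\sigma)Q\le-(\sigma-C\ep)\,Q_*
\]
Hence $Q>0$ and
\be
\frac Q{L^2}\ge\frac{\sigma-C\ep}{\sigma+8\ep}\,\frac{Q_*}{L^2}\ge(\nu-C\sqrt\ep)\,q_0
\label{dens}
\ee

Now take any configuration on a slice, let $\hat n=n/|n|$, and let $J=\hat n\cdot(\partial_1\hat n\times\partial_2\hat n)/4\pi$ be its topological density. The small-angle constraint gives $J\le q_0(1+C\ep)$. For any unit vector $e$, the nonnegative function $1-e\cdot\hat n$ has mean one on the sphere. The degree formula therefore yields
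\[
Q=\int d^2x\,(1-e\cdot\hat n)\,J\le q_0(1+C\ep)\int d^2x\,(1-e\cdot\hat n)
\]
Choose $e$ along $\sum_xn_x=\int d^2x\,n$, and use $|\hat n-n|\le C\ep$ together with (\ref{dens}). We obtain
\be
M\le1-\nu+C\sqrt\ep<0.39\qquad\mbox{for }\ \delta\ge(1+\sqrt\ep)\,\delta_C
\label{drop}
\ee
This is to be compared with $M\ge1-C/\beta$ for all $\delta<\delta_C$.

We conclude that the vanishing of the quantum skyrmion energy does locate the end of the N\'eel ground state, up to a relative error $O(\ep)$, as the picture of \cite{m1} anticipates. The energy that must be overcome, however, is the full $4\pi\rho_s$. Moreover, the magnetization does not decrease gradually with $E_S(\delta)$. It stays constant up to $\delta_C$ and then loses more than 60\% of its value within a window of relative width $\sqrt\ep$. If doping is instead represented by a reduced stiffness, as in \cite{ms}, then (\ref{lower}) and (\ref{upper}) apply with that stiffness for as long as (\ref{range}) holds.

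Two questions are left open. We have not shown that the residual magnetization in (\ref{drop}) vanishes. Also, the parameters of \cite{m1} for $YBa_2Cu_3O_{6+\delta}$ correspond to $\beta\simeq0.1$, far outside (\ref{range}), so we make no numerical prediction for that compound. Extrapolating (\ref{dc}) would give about $0.78$ in place of $0.39$. The agreement with experiment reported in \cite{m1} thus rests on a coefficient that is not the one of the sigma model in the regime where it can be proved.

\end{document}
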